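\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\x}{\mathbf x}\newcommand{\y}{\mathbf y}\newcommand{\z}{\mathbf z}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cV}{\mathcal V}\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\RR}{\mathbb R}
\newcommand{\BA}{\mathbf A}\newcommand{\BD}{\mathbf D}
\newcommand{\rd}{\mathrm d}\newcommand{\dS}{\mathrm d_{\mathrm S}}
\newcommand{\eu}{\mathrm e}\newcommand{\ii}{\mathrm i}
\newcommand{\SP}{\mathsf S}

\begin{document}
\title{Sharp Anderson localization bounds\\ for multi-particle systems}
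\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ interacting quantum particles in a random potential of amplitude $g$ on a graph of polynomial growth. The two-body interaction decays at an arbitrary stretched exponential rate, and the potential has a bounded, compactly supported density. We find the decay exponents of the eigenfunction correlators to leading order in $|g|$. The averaged correlator decays at the rate $(1-o(1))\ln|g|$ in a Steiner distance between configurations, in which a route shared by several particles is counted once. The typical correlator, and every eigenfunction, decays at the same rate in the symmetrized $\ell^1$-distance. The bounds are uniform in finite and infinite product volumes and explicit in $N$. Lower bounds on the correlators show that the rate and both distances are optimal.
\end{abstract}

\section{Introduction. The model and results}

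Anderson localization for a fixed number $N$ of interacting lattice particles was proved by Chulaevsky and Suhov \cite{CS09} with the multi-scale analysis (MSA), and by Aizenman and Warzel \cite{AW09a} with the fractional moment method. Klein and Nguyen \cite{KN13} developed a bootstrap version of the first approach. Fauser and Warzel \cite{FW15} extended the second to continuous systems with infinite-range interaction. These works measure the decay of the eigenfunction correlators (EFCs) in the Hausdorff distance, which vanishes between the configurations $(a,a,b)$ and $(a,b,b)$. It was conjectured in \cite{AW09a} that exponential decay holds in the symmetrized distance.

The result closest to ours is Theorem 1.1 of Chulaevsky and Suhov \cite{CS17}; see \cite{C14} for a continuous analog. It concerns graphs of polynomial growth, interactions of order $\eu^{-r^\zeta}$, and smooth densities bounded away from zero on their support. At large disorder it bounds the averaged EFC by $C\exp(-m\rho_{\rm S}^\kappa)$ for small $\kappa>0$, where $\rho_{\rm S}$ is the symmetrized max-distance. It also gives exponential decay of the eigenfunctions, at an unspecified rate.

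Our aim is to find the true exponents. For one particle, fractional moments give the rate $(1-o(1))\ln|g|$ at disorder $g$; see \cite{AM93,A94}. For $N$ particles one has to identify the distance as well as the rate. The outcome is as follows.
\begin{itemize}
\item The averaged EFC decays exponentially for every $\zeta>0$, at the one-particle rate $(1-o(1))\ln|g|$. The relevant distance is the length of a Steiner forest. It lies between $\rho_{\rm S}$ and $N\rho_{\rm S}$.
\item The typical EFC and the eigenfunctions decay at the same rate in the symmetrized $\ell^1$-distance, which can be $N$ times larger.
\item Both bounds on the EFC are optimal to leading order, for every admissible interaction.
\end{itemize}
The two distances have a simple meaning. In a typical potential every step of every particle costs a factor $1/|g|$. On the other hand, with probability of order $1/|g|$ per edge the potential is flat along a given forest, and then all particles can use this forest. Steiner trees also appear in the decay of correlations in massive field theories \cite{AADS19}.

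The proof uses no induction on $N$. It alternates between enlarging the time and enlarging the volume. The main observation is that resonances speed up the transport only as far as the corresponding displacements of the particle density are linearly independent. For independent resonances, the gain in amplitude is matched by the loss in probability.

\subsection{The multi-particle Hamiltonian}

Let $(\cZ,\mathcal E)$ be a connected graph with distance $\rd$, whose balls satisfy
\[
|\cB(u,L)|\le C_\cZ L^d,\qquad u\in\cZ,\ L\ge1,
\]
for some integer $d\ge1$. We write $\cB(O,L)$ for the $L$-neighborhood of a set $O$. Two configurations in $\cZ^N$ are neighbors if they differ by moving one particle along an edge. With $\Delta$ the graph Laplacian of $\cZ^N$, the Hamiltonian in a volume $\cV\subseteq\cZ^N$ is
\[
H_\cV=1_\cV\Big(-\Delta+g\sum_{j}V(x_j)+\sum_{i<j}U(\rd(x_i,x_j))\Big)1_\cV\quad\text{in }\ell^2(\cV).
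\]
A \emph{product volume} is a set $\Lambda_1\times\dots\times\Lambda_N$ with arbitrary $\Lambda_j\subseteq\cZ$. Examples are $\cZ^N$, the sets $\Lambda^N$, and the balls in the max-distance. The EFC is
\[
\mathcal Q_\cV(\x,\y)=\sup\big\{|f(H_\cV)(\x,\y)|:\ f\text{ Borel},\ |f|\le1\big\}.
\]
With $\pi$ running over the permutations, set
\[
\rho_{\rm S}(\x,\y)=\min_\pi\max_j\rd(x_j,y_{\pi(j)}),\qquad
\dS(\x,\y)=\min_\pi\sum_j\rd(x_j,y_{\pi(j)}).
\]
The \emph{Steiner distance} $\ell(\x,\y)$ is the least number of edges in a subgraph of $\cZ$ which, for some $\pi$, connects $x_j$ to $y_{\pi(j)}$ for every $j$. Thus $\rho_{\rm S}\le\ell\le\dS\le N\rho_{\rm S}$.

\subsection{The assumptions and results}

\noindent\textsf{(V)}: \emph{The variables $V(u)$ are independent, take values in $[-1,1]$, and have densities bounded by $\bar p$.}

\smallskip
\noindent\textsf{(U)}: \emph{$|U(r)|\le C_U\eu^{-r^\zeta}$ for $r=0,1,\dots$, with some $\zeta\in(0,1]$.}

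\smallskip
Any other bounded interval reduces to $[-1,1]$ by rescaling $g$.

\begin{theorem}\label{thm:main}
Assume \textup{\textsf{(V)}} and \textup{\textsf{(U)}}. There is $C_*=C_*(C_\cZ,d,\bar p,C_U,\zeta)$ such that the following holds whenever $N\ge1$, $|g|\ge16$ and
\[
\mu:=\ln|g|-C_*\sqrt{N\ln|g|}\,\ln\ln|g|>0 .
\]
Let $\cV$ be a finite or infinite product volume.

\noindent\textup{\textbf{(A)}} For all $\x,\y\in\cV$,
\begin{equation}\label{eq:A}
\E\big[\mathcal Q_\cV(\x,\y)\big]\le \eu^{-\mu\,\ell(\x,\y)} .
\end{equation}
\textup{\textbf{(B)}} For $s=1/(2N-1)$ and all $\x,\y\in\cV$,
\begin{equation}\label{eq:B}
\E\big[\mathcal Q_\cV(\x,\y)^s\big]^{1/s}\le \eu^{-\mu\,\dS(\x,\y)} .
\end{equation}
Almost surely $H_\cV$ has pure point spectrum, and every eigenfunction $\Psi$ satisfies
$|\Psi(\x)|\le C_\Psi\eu^{-\mu\,\dS(\x,\hat\x)}$ with some $C_\Psi<\infty$ and $\hat\x\in\cV$.
\end{theorem}

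\begin{theorem}\label{thm:lower}
Assume \textup{\textsf{(V)}} and \textup{\textsf{(U)}}, and let $\cV=\cZ^N$. There are constants $c_N>0$, independent of $g,\x,\y$, with the following properties. For $|g|\ge1$ and every realization of the potential,
\[
\max_\pi\mathcal Q_\cV(\x,\pi\y)\ge(c_N/|g|)^{\dS(\x,\y)}.
\]
Suppose also that the $V(u)$ have a common density, bounded away from zero on an interval $[a,a']$, where $a$ is the left end of its support. Then, for $g\ge1/(a'-a)$,
\[
\max_\pi\E\big[\mathcal Q_\cV(\x,\pi\y)\big]\ge(c_N/g)^{\ell(\x,\y)+N}.
\]
\end{theorem}

Note that $\mu\ge\frac12\ln|g|$ as soon as $\ln|g|\ge CN\ln^2(N+1)$. We do not claim that this threshold, or the correction term in $\mu$, is optimal.

Assertion (A) of \cite[Theorem 1.1]{CS17} is stated for all $\cV\subseteq\cZ^N$. Its proof is carried out for volumes that contain balls around $\x$ and $\y$ of radius proportional to their distance. Similarly, our proof of \eqref{eq:A} and \eqref{eq:B} needs only that $\cV\cap\Lambda^N$ be a product volume, where $\Lambda$ is the $11\dS(\x,\y)$-neighborhood of the sites of $\x$ and $\y$. In particular, it covers every $\cV\supseteq\Lambda^N$. We make no claim for completely arbitrary $\cV$, which would amount to an infinite, non-decaying interaction.

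Section \ref{sec:EVC} contains an eigenvalue concentration bound for many simultaneous resonances, and some geometry. The scale induction is carried out in Section \ref{sec:scale}, where \eqref{eq:A} and \eqref{eq:B} are proved. Section \ref{sec:EF} treats the eigenfunctions and the lower bounds. One technical theorem is proved in the Appendix.

From now on $g>0$, and $C$ denotes constants that depend only on $C_\cZ,d,\bar p,C_U,\zeta$. Put $\Upsilon=\sqrt{N\ln g}\,\ln\ln g$. Since $C_*$ is chosen last, we may assume that $\Upsilon/\ln g$ is as small as we wish. In particular, $g$ is large and $100N\le\ln g$. We write $\E^*$ for the supremum of the expectation over all laws allowed by \textsf{(V)}.

\section{Eigenvalue concentration bounds}\label{sec:EVC}

\subsection{Transitions and their cost}

For a configuration $\x$, let $\Pi\x$ be the set of occupied sites and $n_\x(u)$ the number of particles at $u$. For a vector $\xi$ and $A\subseteq\cZ$, write $\xi(A)=\sum_{u\in A}\xi(u)$. A \emph{pair} $e=(\x,\y)$ consists of two configurations with the same number of particles, at most $N$. We put $\xi_e=n_\y-n_\x$ and say that $e$ \emph{crosses} $A$ if $\xi_e(A)\ne0$. A \emph{jump} is a pair of neighbors. A \emph{family} is a finite list of pairs, with repetitions allowed.

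A finite set $F\subseteq\mathcal E$ \emph{carries} a family $\cS$ if no member of $\cS$ crosses a connected component of $(\cZ,F)$. Let $\ell(\cS)$ be the least size of such a set. For one pair this is the Steiner distance. Let $\ell(\cT|\cS)$ be the least $k$ such that every $F$ carrying $\cS$ can be made to carry $\cT$ by adding at most $k$ edges.

We prove \eqref{eq:A} and \eqref{eq:B} together. They correspond to two \emph{regimes}. Each has an integer $q$, an exponent $s=1/(2q-1)$, a cost $c(\cS)$, and a relative cost $I(\cT;\cS)\ge0$.
\begin{itemize}
\item[(a)] Here $q=1$, $c(\cS)=\ell(\cS)$ and $I(\cT;\cS)=\ell(\cT)-\ell(\cT|\cS)$.
\item[(b)] Here $q=N$. We fix an arbitrary $1$-Lipschitz function $h:\cZ\to\mathbb Z$, put $A_t=\{h\le t\}$, and set
\[
c(\cS)=I(\cT;\cS)=\lambda(\cS):=\sum_{t\in\mathbb Z}\Big(N\wedge\sum_{e\in\cS}|\xi_e(A_t)|\Big).
\]
A pair \emph{crosses the level} $t$ if it crosses $A_t$.
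\end{itemize}
In either regime, $\cS$ \emph{dominates} $\cT$ if
\[
q\wedge\sum_{e\in\cS}|\xi_e(A)|\ \ge\ q\wedge\sum_{e\in\cT}|\xi_e(A)|\qquad\text{for all }A\subseteq\cZ .
\]
We use the following elementary facts.
\begin{itemize}
\item[(F1)] Domination is transitive and is preserved under unions. A pair is dominated by the links of any chain joining its ends.
\item[(F2)] The cost is subadditive, $c(\cS)\le N\ell(\cS)$, and $c(e)\le\dS(e)$. Both $c(\cS)$ and $I(\cT;\cS)$ are monotone in $\cS$ under domination. They grow by at most $1$ when a jump is added to $\cS$.
\item[(F3)] A family supported in $\Lambda$ is dominated by a subfamily with at most $q|\Lambda|$ members. Indeed, extract $q$ times a basis of the remaining vectors $\xi_e$.
\item[(F4)] Let $\varrho$ be even. If $k$ sites have mutual distances $>\varrho$, and $F$ joins each of them to a site at distance $>\varrho$ from it, then $|F|\ge k\varrho/2$.
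\end{itemize}

A \emph{system} in a finite set $\Lambda\subseteq\cZ$ is a Hamiltonian of $n\le N$ particles in a product volume inside $\Lambda^n$, with any interaction obeying \textsf{(U)}. All systems share the same potential $gV$. A \emph{transition} is a pair $e=(\x,\y)$ together with a system $H$ whose volume contains $\x$ and $\y$. An $\eta$-\emph{quasi-mode} of $H$ at energy $E\in\RR$ is a unit vector $\psi$ with $\|(H-E)\psi\|\le\eta$. We set
\[
a_T(e)=\sup_{|t|\le T}|\eu^{-\ii tH}(\x,\y)|,\qquad Q_\eta(e)=\sup_\psi|\psi(\x)\psi(\y)|,
\]
where $\psi$ runs over the $\eta$-quasi-modes at all energies. Both quantities are at most $1$, and $a_T\le|\Lambda|^NQ_0$.

\subsection{A bound for many resonances}\label{ssec:res}

Fix systems $H_1,\dots,H_m$ in $\Lambda$ and a tolerance $\sigma>0$. Let $D$ be any number exceeding their total dimension, $|\Lambda|$, $NC_\cZ$, $80\bar p$ and $1000$. The density of a unit vector $\varphi$ is $\bar n_\varphi=\sum_\z|\varphi(\z)|^2n_\z\in\RR^\Lambda$.

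\begin{definition}
An $\eta$-resonance vector is a difference $\bar n_\varphi-\bar n_{\varphi'}$, where $\varphi,\varphi'$ are $\eta$-quasi-modes of the same $H_i$ at the same energy. The rank $r(\eta)$ is the least dimension of a subspace of $\RR^\Lambda$ that lies within Euclidean distance $\sigma$ of every $\eta$-resonance vector.
\end{definition}

Divide $[-g,g]$ into intervals of equal length $\delta$. A random variable is $\delta$-\emph{coarse} if it depends only on which intervals contain the values $gV(u)$, $u\in\Lambda$.

\begin{theorem}\label{thm:EVC}
For $\eta_1,\dots,\eta_k>0$ and any $\delta$-coarse $Y\ge0$,
\[
\E\big[Y;\ r(\eta_i)\ge i\text{ for }i=1,\dots,k\big]\le\E^*[Y]\prod_{i=1}^k\frac{D^9\eta_i}{\sigma\delta}.
\]
\end{theorem}

Jacobians of eigenvalues were used for related one-particle estimates in \cite{AW09b,K11}, in \cite{AW09b} together with a B\'ezout-type count. We differentiate resolvents instead, so that degenerate eigenvalues cause no difficulty.

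\begin{proof}
On the event in question we can choose successively $\eta_i$-resonance vectors $\chi_i$, each at distance $>\sigma$ from the span of the preceding ones. By the Cauchy--Binet formula there is $S\subseteq\Lambda$ with $|S|=k$ and
\begin{equation}\label{eq:minor}
\big|\det(\chi_i(u))_{i\le k,\,u\in S}\big|\ge(\sigma/\sqrt D)^k .
\end{equation}
Fix $S$, freeze the potential outside $S$, and let $v=(gV(u))_{u\in S}$ range over $\RR^S$. We bound the Lebesgue measure of the semi-algebraic set of $v$ for which \eqref{eq:minor} holds with some $\eta_i$-resonance vectors.

The symmetric matrix $\cL=\bigoplus_j(H_j\otimes1-1\otimes H_j)$ is affine in $v$ and has size at most $D^2$. If $\chi_i=\bar n_\varphi-\bar n_{\varphi'}$ and $\Phi=\varphi\otimes\varphi'$, then $\|\cL\Phi\|\le2\eta_i$. With $K_i=\eta_i(\cL-\ii\eta_i)^{-1}$ and $\partial_u=\partial/\partial v_u$,
\[
\chi_i(u)=\langle\Phi,(\partial_u\cL)\Phi\rangle=-\eta_i^{-1}\big\langle(\cL+\ii\eta_i)\Phi,(\partial_uK_i)(\cL-\ii\eta_i)\Phi\big\rangle .
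\]
So the $i$th row in \eqref{eq:minor} is a linear combination, with coefficients bounded by $5\eta_i$, of the gradients of at most $2D^4$ functions $f_i$. These are the real and imaginary parts of the entries of $K_i$. Each takes values in $[-1,1]$ and is a ratio of polynomials of degree at most $2D^2$, with a positive denominator.

By B\'ezout's theorem, the map $(f_1,\dots,f_k)$ has at most $(2D^2)^k$ nondegenerate preimages of any point. By the area formula, its absolute Jacobian has integral at most $(4D^2)^k$. Markov's inequality now bounds the measure in question by $\prod_i(40D^{13/2}\eta_i/\sigma)$.

The density of $v$ is at most $(\bar p/g)^k$. Bound $Y$ by the sum of its values over the $(2g/\delta)^k$ cells in the variables $v$. This sum is $(2g/\delta)^k$ times the average of $Y$ over uniformly distributed $V(u)$, $u\in S$, and the uniform law obeys \textsf{(V)}. It remains to sum over at most $D^k$ sets $S$.
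\end{proof}

\subsection{Pruning of families}

A family \emph{ties} a set of sites $P$ to a finite set $O$ if every site of $P$ is occupied in a configuration that is joined, by a chain of members, to a configuration supported in $O$. In this case, if $\cZ$ is partitioned into sets crossed by no member, every part that meets $P$ also meets $O$. Let $\rd_F$ be the pseudo-distance on $\cZ$ in which the edges of $F$ have length zero. In this subsection $\varrho\ge1$ is an integer.

\begin{lemma}\label{lem:thin}
\textup{(a)} Let $F\subseteq\bar F$, where $\bar F$ carries $\cT$. Suppose that both ends of every edge of $\bar F\setminus F$ are within $\rd_F$-distance $\varrho$ of $O$. Then $F$ can be made to carry $\cT$ by adding at most $3\varrho(|O|+2N|\cT|)$ edges.

\textup{(b)} If $\cS$ ties $P$ to $O$, then $\cS$ crosses all but at most $3\varrho|O|$ of the levels within distance $\varrho$ of $h(O\cup P)$.
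\end{lemma}

\begin{proof}
(a) Add the sites of $\cT$ to $O$. As long as two points of $O$ have $\rd_F$-distance in $[1,2\varrho+1]$, add to $F$ a shortest path between them. This merges two components meeting $O$, so the number of added edges is as stated. At the end, let $A$ be a component meeting $O$, and let $\hat A=\{u:\rd_F(u,A)\le\varrho\}$. No edge of $\bar F$ leaves $\hat A$, and $\hat A\cap O=A\cap O$. Hence $\xi_e(A)=\xi_e(\hat A)=0$ for $e\in\cT$. The other components contain no site of $\cT$.

(b) The uncrossed levels cut $\mathbb Z$ into intervals $(t,t']$, whose preimages under $h$ are uncrossed sets. So $h(O\cup P)$ meets at most $|O|$ of these intervals. Each has at most $2\varrho+1$ uncrossed levels within distance $\varrho$.
\end{proof}

\begin{lemma}\label{lem:prune}
Let $\cS_1\cup\cS_2$ dominate $\cT$. Suppose that all sites of $\cS_2$ lie in $\cB(P,\varrho)$, where $|P|<K$, and that $\cS_3$ ties $P$ to $O$. Then there is $\cS_2'\subseteq\cS_2$ with at most $NK$ members such that the union $\cS$ of $\cS_1$, $\cS_2'$ and $N$ copies of $\cS_3$ satisfies
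\[
I(\cT;\cS)\ge c(\cT)-3N\varrho(|O|+2|\cT|).
\]
\end{lemma}

\begin{proof}
In regime (a), move every site $u$ of $\cS_2$ to a nearest point $\hat u\in P$. This turns $\xi_e$ into a vector $\hat\xi_e\in\RR^P$. Choose $\cS_2'$ so that its vectors $\hat\xi_e$ form a basis of the span of all of them. Given $F$ carrying $\cS$, let $\bar F$ be the union of $F$ and shortest paths from each $u$ to $\hat u$. For a component $A$ of $\bar F$ we have $\xi_e(A)=\hat\xi_e(A)$, $e\in\cS_2$. So $\bar F$ carries $\cS_1\cup\cS_2$, and hence $\cT$. Apply Lemma \ref{lem:thin}(a).

In regime (b), the levels at distance $>\varrho$ from $h(P)$ form at most $K$ intervals. On each of them $\xi_e(A_t)$ is constant for $e\in\cS_2$. So $N$ members per interval suffice to retain the contribution of these levels to $\lambda(\cS_1\cup\cS_2)$. By Lemma \ref{lem:thin}(b), all but $3\varrho|O|$ of the other levels contribute $N$ to $\lambda(\cS)$.
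\end{proof}

\section{Finite- and infinite-time estimates}\label{sec:scale}

\subsection{Scaling the Green functions}

Fix a regime and a family $\cT$ of $m$ transitions $(H_i,\x_i,\y_i)$ in $\Lambda$, with $c=c(\cT)\ge1$. Let $D$ be as in Section \ref{ssec:res}, and let $\sigma\le D^{-3}$. Given real energies $E_i$, we form $H=\bigoplus_i(H_i-E_i)$ on the disjoint union $\Omega$ of the volumes, and set
\[
G_\eta=\eta(\eta+\ii H)^{-1}=\int_0^\infty\eta\,\eu^{-\eta t}\eu^{-\ii tH}\,dt .
\]
This is a symmetric matrix with $\|G_\eta\|\le1$ and $\|HG_\eta\|\le\eta$. For a pair $e$ in one summand,
\begin{equation}\label{eq:Ga}
|G_\eta(e)|\le a_T(e)+\eu^{-\eta T}.
\end{equation}

A \emph{weight} is a symmetric function $w:\Omega^2\to[0,1]$. Its closure $w^*(\z,\z')$ is the largest product of weights along a chain from $\z$ to $\z'$, with $w^*(\z,\z)=1$. Inequalities between kernels are meant entrywise. Note that
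\begin{equation}\label{eq:cap}
1\wedge Kw^*\le(1\wedge Kw)^*\qquad(K\ge1).
\end{equation}
The next lemma is a version of the Combes--Thomas argument \cite{CT73}.

\begin{lemma}\label{lem:CT}
Consider matrices of size at most $D$.

\textup{(i)} If $\|\BA^{-1}\|\le1$ and $w\ge1\wedge2D|\BA|$, then $|\BA^{-1}|\le2w^*$.

\textup{(ii)} If $\BA(t)$ is Hermitian and $w\ge1\wedge DT|\BA(t)|$ for $|t|\le T$, then the solution of $\ii\dot{\mathcal U}=\BA\,\mathcal U$, $\mathcal U(0)=1$, obeys $|\mathcal U(t)|\le\eu\,w^*$ for $|t|\le T$.
\end{lemma}

\begin{proof}
By approximation we may take $w>0$. Fix $\y$ and let $\omega$ be multiplication by $w^*(\cdot,\y)$. The ratio $\omega(\z')/\omega(\z)$ lies between $w(\z,\z')$ and its inverse. Therefore the entries of $\omega^{-1}\BA\omega-\BA$ are bounded by $1/(2D)$ in (i), and by $1/(DT)$ in (ii). It follows that $\|\omega^{-1}\BA^{-1}\omega\|\le2$ and $\|\omega^{-1}\mathcal U(t)\omega\|\le\eu$, respectively. Take the entry at $(\z,\y)$.
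\end{proof}

The weights used below vanish between different summands of $\Omega$. For such a weight, let $X(w)$ be the maximum of $\prod_{e\in\cS}w(e)$ over the families $\cS$ that dominate $\cT$ and consist of pairs lying in single summands. By (F1), $X(w^*)=X(w)$.

Given $\eta_0>0$ and $\epsilon\in(0,1]$, define
\[
t_0=0,\qquad t_{j+1}=(1+\epsilon)t_j+1,\qquad \eta_j=\eta_0\eu^{-t_j},\qquad r_j=r(2D\eta_j).
\]
Let $J$ be the first index with $t_J\ge c\ln g$. Then
\begin{equation}\label{eq:J}
J\le t_J\le2c\ln g+1,\qquad J\le1+2\epsilon^{-1}\ln(1+c\ln g).
\end{equation}
Finally, set $B_j=D^{5(J-j)+5}$ and $w_j=1\wedge B_j|G_{\eta_j}|$.

\begin{lemma}\label{lem:det}
If $r_J=0$, then for each $\eta>0$ and a suitable choice of the energies $E_i$,
\[
\prod_{e\in\cT}Q_\eta(e)\le\frac{4\eta}{\eta_J}+\Theta^{1/s}X(w_0),\qquad \Theta=\exp\sum_{j<J}(t_{j+1}-t_j)r_j .
\]
\end{lemma}

\begin{proof}
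Let $\psi_i$ be quasi-modes attaining the values $Q_\eta$, and let $E_i$ be their energies. At level $j$ write
\[
G=G_{\eta_j},\qquad p=1\wedge2D|G|,\qquad Z=\{\z:\|G\delta_\z\|\ge1/(2D)\},\qquad Z'=\Omega\setminus Z.
\]
If $\z$ or $\z'$ lies in $Z'$, then $|G(\z,\z')|=p(\z,\z')/(2D)$.

\smallskip\noindent\textbf{Step 1. Only pairs in $Z$ gain.}
Let $j<J$ and $M=\eta_j/\eta_{j+1}\ge\eu$. Define $\hat w=1\wedge Mw_j^*$ on $Z^2$ and $\hat w=w_j^*$ elsewhere. We claim that $w_{j+1}\le\hat w^*$.

Put $\BA=1-(1-M^{-1})G$. Then $\|\BA^{-1}\|\le M$ and $G_{\eta_{j+1}}=(\BA^{-1}-1)/(M-1)$. With $L=(\BA_{Z'Z'})^{-1}$ and the Schur complement $S=\BA_{ZZ}-\BA_{ZZ'}L\BA_{Z'Z}$,
\[
\BA^{-1}=L+(1_Z-L\BA_{Z'Z})\,S^{-1}(1_Z-\BA_{ZZ'}L).
\]
The Neumann series for $L$ expresses $L$, $S$ and the two brackets as sums over walks with interior points in $Z'$. The walks of length $n\ge2$ contribute at most $D^{n-1}(2D)^{-n}p^*$. So each of these four kernels is bounded by $3p^*$.

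Let $\hat p=1\wedge6DMp^*$ on $Z^2$ and $\hat p=p^*$ elsewhere. Since $\|S^{-1}\|\le M$, Lemma \ref{lem:CT}(i) gives $|S^{-1}|\le2M\hat p^*$. Hence $|G_{\eta_{j+1}}|\le39D^2\hat p^*$. The claim follows from \eqref{eq:cap}, because $B_j\ge468D^4B_{j+1}$.

\smallskip\noindent\textbf{Step 2. Few such pairs are needed.}
Call a pair \emph{free} if $w_j(e)=1$. Take any family dominating $\cT$ and add $q$ copies of every free pair. Then delete non-free members in $Z^2$, one at a time, as long as the family still dominates $\cT$. Let $e_1,\dots,e_k$ be the non-free members in $Z^2$ that remain. We claim that $k\le(2q-1)r_j$.

Since $e_l$ cannot be deleted, it crosses a set $A^l$ that is crossed by fewer than $q$ other members. In particular, no free pair crosses $A^l$. Join two indices $i\ne l$ if $e_i$ crosses $A^l$ or $e_l$ crosses $A^i$. This graph has average degree at most $2q-2$. By Tur\'an's theorem it has an independent set of size $k'\ge k/(2q-1)$. On that set, the matrix $(\xi_{e_i}(A^l))$ is diagonal, with nonzero integer diagonal entries. The pairs involved are distinct, so $k'\le D^2$.

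For $\z\in Z$, the vector $\varphi_\z=G\delta_\z/\|G\delta_\z\|$ satisfies $\|H\varphi_\z\|\le2D\eta_j$. Also $|\varphi_\z(\z')|\le2D^{-4}$ unless $(\z,\z')$ is free. Consequently
\[
|\bar n_{\varphi_\z}(A^l)-n_\z(A^l)|\le4D^{-6}.
\]
For $e_i=(\z,\z')$, the resonance vector $\bar n_{\varphi_{\z'}}-\bar n_{\varphi_\z}$ is within $\sigma$ of a vector $\chi_i$ in a fixed subspace of dimension $r_j$. Thus
\[
|\chi_i(A^l)-\xi_{e_i}(A^l)|\le8D^{-6}+\sigma\sqrt D<D^{-2}.
\]
The $k'\times k'$ matrix $(\chi_i(A^l))$ is therefore invertible, and $k'\le r_j$. This proves the claim.

Applied to a family attaining $X(\hat w)$, the claim gives
\[
X(w_{j+1})\le X(\hat w)\le M^{r_j/s}X(w_j).
\]
Hence $X(w_J)\le\Theta^{1/s}X(w_0)$.

\smallskip\noindent\textbf{Step 3. The last level.}
Let $j=J$ and $\iota=\eta/\eta_J$. We have $\|\psi_i-G\psi_i\|\le\iota$. So for $\z\in Z'$,
\[
|\psi_i(\z)|\le\tfrac12\max_{\z'}p(\z,\z')|\psi_i(\z')|+\iota .
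\]
By iteration, $|\psi_i(\z)|\le\max_{\z'\in Z}p^*(\z,\z')+2\iota$ for all $\z$. We may assume that all $|\psi_i(\x_i)|$ and $|\psi_i(\y_i)|$ exceed $4\iota$. Then there are $\z_i,\z_i'\in Z$ with
\[
|\psi_i(\x_i)|\le w_J^*(\x_i,\z_i),\qquad|\psi_i(\y_i)|\le w_J^*(\z_i',\y_i).
\]
The pairs $(\x_i,\z_i)$, $(\z_i,\z_i')$, $(\z_i',\y_i)$ dominate $\cT$. As $r_J=0$, Step 2 deletes every non-free pair $(\z_i,\z_i')$. So $\prod_\cT Q_\eta\le X(w_J)$.
\end{proof}

\begin{theorem}\label{thm:reduce}
Assume $J\le D$, $D^{10}\eta_0\le\sigma g$ and $\eta\le\eta_0g^{-4c}$. Let $Y$ be $\delta$-coarse. Suppose that, on an event $\mathcal A$, we have $r_0\le\bar r$, and $X(w_0)^s\le Y$ for all choices of the energies. Then
\[
\E\prod_{e\in\cT}Q_\eta(e)^s\le\PP(\mathcal A^{\complement})+5g^{-sc}+\E^*[Y]^{1/(1+\epsilon)}\sum_{0\le k\le\bar r}\Big(\frac{D^{12}\eta_0}{\sigma\delta}\Big)^k .
\]
\end{theorem}

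\begin{proof}
Theorem \ref{thm:EVC}, with one interval of length $2g$, gives $\PP(r_J\ge1)\le g^{-c}$. By \eqref{eq:J}, $\eta/\eta_J\le g^{-c}$. Since the product is at most $1$, Lemma \ref{lem:det} bounds it on $\mathcal A\cap\{r_J=0\}$ by $4g^{-sc}+(\Theta Y)^{1/(1+\epsilon)}$.

Let $r_0=k$. For $i\le k$, let $j_i<J$ be the last index with $r_{j_i}\ge i$. Then $\Theta=\prod_i\exp t_{j_i+1}$, so $\Theta^{1/(1+\epsilon)}\le\prod_i(\eu\,\eta_0/\eta_{j_i})$. For each of the at most $J^k$ sequences $(j_i)$, apply Theorem \ref{thm:EVC} to $Y^{1/(1+\epsilon)}$ with the precisions $2D\eta_{j_i}$. The factors $\eta_{j_i}$ cancel, and Jensen's inequality completes the proof.
\end{proof}

We also need to know that the resonant sites can be reached from a few configurations. Let $\vartheta\le1/D$. Denote by $\Gamma_\eta$ the set of sites occupied by some $\z\in\Omega$ with $\|G_\eta\delta_\z\|\ge\vartheta$. This set increases with $\eta$.

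\begin{lemma}\label{lem:cover}
Let $\sigma\le\vartheta^8$. There are at most $2(r(\eta/\vartheta)+m)$ configurations $\z_a$ such that each $u\in\Gamma_\eta$ is occupied in some $\z'$ with $|G_\eta(\z_a,\z')|\ge\vartheta^6$ for some $a$.
\end{lemma}

\begin{proof}
In the situation of the statement, say that $\z_a$ \emph{reaches} $u$. Consider only $\z$ with $\|G_\eta\delta_\z\|\ge\vartheta$, and put $\varphi_\z=G_\eta\delta_\z/\|G_\eta\delta_\z\|$. We have $\operatorname{Re}G_\eta(\z,\z)=\|G_\eta\delta_\z\|^2$. So $\z$ reaches its own sites, and $\bar n_{\varphi_\z}\ge\vartheta^2$ on $\Pi\z$. At a site not reached by $\z$, this density is at most $ND\vartheta^{10}\le\vartheta^8$.

As long as possible, choose $\z_a$ and a site $u_a\in\Pi\z_a$ not reached by $\z_1,\dots,\z_{a-1}$. Suppose this takes $k\le D$ steps. In the matrix $(\bar n_{\varphi_{\z_a}}(u_b))$, replace the entries with $a<b$ by zero. The resulting matrix has determinant at least $\vartheta^{2k}$ and norm at most $\vartheta^{-2}$.

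Fixing one reference density in each summand, we see that all the densities lie within $\sigma$ of a subspace of dimension at most $r'=r(\eta/\vartheta)+m$. So all but $r'$ singular values of our matrix are at most $2\vartheta^7$. If $k\ge2r'$, its determinant is at most $(2\vartheta^5)^{k/2}<\vartheta^{2k}$, a contradiction.
\end{proof}

\subsection{Property $\SP(R,\gamma)$. The initial scale}

Fix the exponents
\[
\kappa=3\lceil2/\zeta\rceil,\qquad\theta=\kappa(11\kappa+5),\qquad\alpha=\theta\kappa d(4d+6).
\]
Below, $R\ge\ln g$ is an even integer and $\frac12\ln g\le\gamma\le\ln g$. Thus $100N\le R$ and $1\le s\gamma\le R$.

\medskip\noindent
$\SP(R,\gamma)$: \emph{In both regimes, for $|\Lambda|\le R^\alpha$ and every family $\cT$ of transitions in $\Lambda$ with $\ell(\cT)\le R^\alpha$,}
\begin{equation}\label{eq:S}
\E^*\prod_{e\in\cT}Q_\eta(e)^s\le\exp\big(b|\cT|-s\gamma\,c(\cT)\big),\qquad\eta=\eu^{-b}g^{-4c(\cT)},
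\end{equation}
\emph{where $b=R^2$.}

\medskip
In proving \eqref{eq:S} we may assume that $c=c(\cT)\ge1$ and, by (F3), that $m=|\cT|\le N|\Lambda|$. Let $R_0$ be an even integer in $[\ln g,2\ln g]$.

\begin{theorem}\label{thm:base}
For $R=R_0$, the bound \eqref{eq:S} holds with $b=0$ and $\gamma=\gamma_0:=\ln g-C\Upsilon$. In particular, $\SP(R_0,\gamma_0)$ holds.
\end{theorem}

\begin{proof}
Take $D=R_0^{\alpha(N+2)}$, $\sigma=D^{-3}$, $\eta_0=gD^{-15}\ge1$, $\delta=2g$ and $\epsilon=\Upsilon/\ln g$. By \eqref{eq:J}, $J\ln D\le C\Upsilon$. The hopping part of $H$ has norm at most $D\le\eta_0/2$. Expanding in it gives $|G_{\eta_0}(e)|\le2(D/\eta_0)^{\dS(e)}$. By (F2),
\[
X(w_0)\le(D^{5J+22}/g)^c .
\]
Theorem \ref{thm:reduce}, with a constant $Y$ and $\bar r=\infty$, bounds the left side of \eqref{eq:S} by
\[
5g^{-sc}+2(D^{5J+22}/g)^{sc/(1+\epsilon)}.
\]
Since $1/s\le2N\le\Upsilon$, this is at most $\eu^{-s\gamma_0c}$.
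\end{proof}

\subsection{The scale induction}

Put $R'=R^\theta$ and $D=\eu^{R^2}$. This $D$ is admissible for up to $N|\Lambda|$ systems in a set with $|\Lambda|\le R'^\alpha$. For $T=\eu^\tau$ let $\delta_T=\eu^{-\tau-R^4}$. Let $\bar a_T(e)$ be the supremum of $a_T(e)$ over all perturbations of the system by real diagonal matrices of norm at most $\delta_T$. We first enlarge the volume while keeping the time finite.

\begin{theorem}\label{thm:space}
Assume $\SP(R,\gamma)$. Let $\tau\in[R^4,R']$ be an even integer, and $|\Lambda|\le R'^\alpha$. In both regimes, for every family $\cS$ of transitions in $\Lambda$ and every family $\cT$ of pairs,
\[
\E^*\prod_{e\in\cS}\bar a_T(e)^s\le\exp\Big(R^4|\cS|+\tau^\kappa|\cT|-\Big(1-\frac3R\Big)s\gamma\,I(\cT;\cS)\Big).
\]
\end{theorem}

The proof is in Appendix \ref{app}. We now remove the restriction on the time.

\begin{theorem}\label{thm:step}
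$\SP(R,\gamma)$ implies $\SP(R',(1-C/R)\gamma)$.
\end{theorem}

\begin{proof}
Fix a regime and a family $\cT$ at the scale $R'$, with $m$ and $c$ as above. Set
\[
\epsilon=1/R,\quad\vartheta=\eu^{-R^7},\quad\sigma=\vartheta^8,\quad\tau_1=R^{11},\quad\varrho=R\tau_1^\kappa,\quad\tau_2=R^4\varrho,
\]
so that $\tau_2^\kappa=R'$. For $i=1,2$ let $T_i=\eu^{\tau_i}$ and $\eta^{(i)}=D/T_i$, and take $\eta_0=\eta^{(2)}$. By \eqref{eq:J}, $J\le R^2$ and $\ln B_0\le R^5$.

\smallskip\noindent\textbf{Step 1. Exceptional events.}
Theorem \ref{thm:EVC} gives $\PP(r(\eta^{(i)}/\vartheta)\ge k)\le\eu^{-k\tau_i/2}$. So, outside an event of probability at most $2g^{-c}$,
\begin{equation}\label{eq:ranks}
r(\eta^{(i)}/\vartheta)\le2Rc/\tau_i,\qquad i=1,2.
\end{equation}
Let $K=\lceil4N(2Rc/\tau_1+m)\rceil$. Consider the event that some family $\cS$ of $K$ pairs in $\Omega$ has $\ell(\cS)\ge K\varrho/4$, and $a_{T_1}\ge\vartheta^6/2$ on all its members. Apply Markov's inequality and Theorem \ref{thm:space} in regime (a), with both families equal to $\cS$. The probability of this event is at most
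\[
(2D^2\vartheta^{-6})^K\exp\big(K(R^4+\tau_1^\kappa-\varrho/4)\big)\le\eu^{-K\varrho/5}\le g^{-c}.
\]
Let $\mathcal A$ be the complement of these exceptional events.

On $\mathcal A$, for any energies, $\Gamma_{\eta_0}$ does not contain $K$ sites with mutual distances $>\varrho$. Suppose it does. Since $\Gamma_{\eta_0}\subseteq\Gamma_{\eta^{(1)}}$, Lemma \ref{lem:cover} and \eqref{eq:Ga} give $K$ pairs with $a_{T_1}\ge\vartheta^6/2$ that tie these sites to at most $K/2$ sites. In any $F$ carrying these pairs, at least $K/2$ of our sites share a component with another one. By (F4), $|F|\ge K\varrho/4$, which was excluded.

\smallskip\noindent\textbf{Step 2. A coarse bound for $X(w_0)$.}
Work on $\mathcal A$, with arbitrary energies, and suppose that $X(w_0)>\eu^{-Rc}$. Take a family attaining $X(w_0)$. Each member has $|G_{\eta_0}(e)|\ge\eu^{-Rc}/B_0\ge2\eu^{-D}$. By \eqref{eq:Ga}, $w_0(e)\le2B_0a_{T_2}(e)$.

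Let $\cS_1$ consist of the members with $|G_{\eta_0}(e)|<\vartheta$, and $\cS_2$ of the others. On $\cS_1$ we have $w_0\le\eu^{-R^7/2}$, so $|\cS_1|\le2c/R^6$. All sites of $\cS_2$ lie in $\Gamma_{\eta_0}$. Let $P$ be a maximal subset of $\Gamma_{\eta_0}$ with mutual distances $>\varrho$. By Step 1, $|P|<K$. Lemma \ref{lem:cover} gives a family $\cS_3$ of $|P|$ pairs with $a_{T_2}\ge\vartheta^6/2$, which ties $P$ to a set $O$ with $|O|\le2N(2Rc/\tau_2+m)$.

Lemma \ref{lem:prune} now produces a family $\cS$ of pairs in $\Omega$ such that
\begin{equation}\label{eq:pruned}
|\cS|\le n:=2c/R^6+2NK,\qquad I(\cT;\cS)\ge c-12c/R-12R^2\varrho m,
\end{equation}
and $X(w_0)\le(2B_0)^n(2\vartheta^{-6})^{NK}\prod_{e\in\cS}a_{T_2}(e)$.

Choose $\delta\in[\delta_{T_2}/(2N),\delta_{T_2}/N]$ with $2g/\delta$ an integer. Let $\tilde a(e)$ be the supremum of $a_{T_2}(e)$ over the potentials in the same $\delta$-cell as $gV$. It is $\delta$-coarse and does not exceed $\bar a_{T_2}(e)$. On $\mathcal A$ we obtain
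\[
X(w_0)^s\le Y:=g^{-sc}+(2B_0)^n(2\vartheta^{-6})^{NK}\sum_\cS\prod_{e\in\cS}\tilde a(e)^s .
\]
The sum is over the nonrandom set of at most $D^{3n}$ families that obey \eqref{eq:pruned}. Since $K\le8c/R^9+5Rm$, Theorem \ref{thm:space} yields
\[
\E^*[Y]\le\exp\big(2R'm-(1-C/R)s\gamma c\big).
\]

\smallskip\noindent\textbf{Step 3. Conclusion.}
By \eqref{eq:ranks}, we can apply Theorem \ref{thm:reduce} with $\bar r=2Rc/\tau_2$ and $\eta=\eu^{-R'^2}g^{-4c}$. Here $D^{12}\eta_0/(\sigma\delta)\le\eu^{9R^7}$, so the sum over $k$ is at most $2\eu^{c/R}$. Also $\PP(\mathcal A^\complement)\le3g^{-c}$. This gives \eqref{eq:S} with $b=R'^2$ and the rate $(1-C/R)\gamma$.
\end{proof}

Let $R_{k+1}=R_k^\theta$. Since $\sum_k\ln g/R_k\le2$, Theorems \ref{thm:base} and \ref{thm:step} show that $\SP(R_k,\gamma)$ holds for all $k\ge0$, with $\gamma=\ln g-C\Upsilon$.

\subsection{Strong dynamical localization}

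The next theorem contains \eqref{eq:A} and \eqref{eq:B}.

\begin{theorem}\label{thm:inf}
Let $\cV$ be a product volume and $\x,\y\in\cV$. Put $c=\ell(\x,\y)$ in regime \textup{(a)} and $c=\dS(\x,\y)$ in regime \textup{(b)}. There is a random variable $M(\x,\y)$ with
\[
\E\big[M(\x,\y)^s\big]\le\eu^{-s(\ln g-C\Upsilon)c}
\]
such that $|\mathcal K(\x,\y)|\le M(\x,\y)$ for every contraction $\mathcal K$ commuting with $H_\cV$.
\end{theorem}

\begin{proof}
If $c=0$, take $M=1$. Let $c\ge1$. In regime (b), duality for the assignment problem gives an integer-valued $1$-Lipschitz function $h$ with $\sum_j(h(y_j)-h(x_j))=c$. With this $h$, the pair $(\x,\y)$ has cost $c$.

Let $\Lambda=\cB(\Pi\x\cup\Pi\y,11c)$ and $n=|\Lambda|^N$. If $R_k^2\le c<R_{k+1}^2$, put $b=R_k^2$. If $c<R_0^2$, put $k=0$ and $b=0$. In both cases $b\le c$, $|\Lambda|\le R_k^\alpha$, and \eqref{eq:S} applies to the system in $\cV\cap\Lambda^N$. Set $\eta=\eu^{-b}g^{-4c}$.

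Let $\varphi_i$ be a real orthonormal eigenbasis of this system, with eigenvalues $E_i$. Let $\partial$ be the set of its configurations that have a neighbor in $\cV\setminus\Lambda^N$. Every $\z\in\partial$ has $\ell(\x,\z),\ell(\y,\z)\ge11c$, and
\[
\varepsilon_i:=\|(H_\cV-E_i)\varphi_i\|\le NC_\cZ\sum_{\z\in\partial}|\varphi_i(\z)|.
\]
Write $\mathcal K(\x,\y)=\sum_{i,j}\varphi_i(\x)\varphi_j(\y)\langle\varphi_i,\mathcal K\varphi_j\rangle$. If $|E_i-E_j|\le\eta$, the quasi-mode $(\varphi_i+\ii\varphi_j)/\sqrt2$ shows that $|\varphi_i(\x)\varphi_j(\y)|\le2Q_\eta(\x,\y)$. Otherwise, commutation gives $|\langle\varphi_i,\mathcal K\varphi_j\rangle|\le(\varepsilon_i+\varepsilon_j)/\eta$.

Choose each $\varphi_i$ supported in one connected component of $\cV\cap\Lambda^N$. Let $\partial_\x$ and $\partial_\y$ be the parts of $\partial$ in the components of $\x$ and $\y$. Then we can take
\[
M=2n^2Q_\eta(\x,\y)+\frac{NC_\cZ n^2}{\eta}\Big(\sum_{\z\in\partial_\x}Q_0(\x,\z)+\sum_{\z\in\partial_\y}Q_0(\y,\z)\Big).
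\]
All pairs here have Steiner distance at most $R_k^\alpha$. Use \eqref{eq:S} in the given regime for the first term. For the second, use Jensen's inequality and regime (a). This gives
\[
\E[M^s]\le(2n^2)^s\eu^{b-s\gamma c}+\big(2NC_\cZ n^3\eu^{2b}g^{4c}\eu^{-11\gamma c}\big)^s .
\]
The assertion follows because $\gamma\ge\frac12\ln g$, $\ln n\le C\Upsilon c$ and $1/s\le\Upsilon$.
\end{proof}

\section{Exponential decay of eigenfunctions. Lower bounds}\label{sec:EF}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Take $C_*$ so that the rate in Theorem \ref{thm:inf} is at least $\mu+1$. In regime (b), polynomial growth gives
\[
\E\sum_\y\big(\eu^{\mu\dS(\x,\y)}M(\x,\y)\big)^s\le\sum_\y\eu^{-s\dS(\x,\y)}<\infty .
\]
So, almost surely, $M(\x,\y)\le C_\x\eu^{-\mu\dS(\x,\y)}$ for all $\x,\y$, with finite $C_\x$. Taking $\mathcal K=\eu^{\ii tH_\cV}$ shows that the orbit of every $\delta_\x$ is precompact. By the RAGE theorem, the spectrum is pure point. For a normalized eigenfunction $\Psi$, take $\mathcal K=|\Psi\rangle\langle\Psi|$ and any $\hat\x$ with $\Psi(\hat\x)\ne0$. Then $|\Psi(\y)|\le M(\hat\x,\y)/|\Psi(\hat\x)|$.
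\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $H=H_{\cZ^N}$. Choose $\pi$ so that $\x$ and $\pi\y$ are at graph distance $n=\dS(\x,\y)$. Then $|H^n(\x,\pi\y)|$ is the number of shortest paths between them, which is at least $1$. As $\|H\|\le CN(|g|+N)$, the first bound follows.

For the second, let $F$ and $\pi$ attain $\ell=\ell(\x,\y)$. Let $S$ consist of $\Pi\x$ and the vertices of $F$. Then $|S|\le\ell+N$, and $\x$ is joined to $\pi\y$ inside $S^N$ by at most $N\ell$ jumps. Let $p_0$ be the lower bound on the density. With probability at least $(p_0/g)^{\ell+N}$, we have $gV\le ga+1$ on $S$.

Put $E_0=Nga-N^2C_U-1$, so that $H-E_0\ge1$. Write $H-E_0=\BD-\BA$, where $\BA$ is the adjacency matrix of $\cZ^N$. The diagonal matrix $\BD$ exceeds the degree by at least $1$. Hence
\[
(H-E_0)^{-1}=\sum_{k\ge0}(\BD^{-1}\BA)^k\BD^{-1},
\]
and all terms are nonnegative. On the above event, $\BD\le CN^2$ on $S^N$. Keeping one path, we obtain
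$\mathcal Q_\cV(\x,\pi\y)\ge(H-E_0)^{-1}(\x,\pi\y)\ge(CN^2)^{-N\ell-1}$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:space}}\label{app}

We keep $D=\eu^{R^2}$ and $T=\eu^\tau$, and put $\rho=\tau^{\kappa/3}$. This is an even integer with $\rho\ge\rho^\zeta\ge\tau^2\ge R^4\tau$. We may assume that $m=|\cS|\ge1$ and, by (F3), that $m\le N|\Lambda|$.

\subsection{Expansion in nets}

Order the sites of $\Lambda$, and fix a set $O$ and a radius $\varrho$. The \emph{net} of $\Gamma\subseteq\Lambda$ is obtained by scanning $\Gamma$ in order, selecting each site at distance $>\varrho$ from $O$ and from the sites already selected. For a net $\nu$, let $\Lambda_\nu$ consist of $\nu$ and of the sites of $\Lambda$ within distance $\varrho$ of $O$ or of an earlier site of $\nu$. Then $\Gamma$ has net $\nu$ if and only if $\nu\subseteq\Gamma\subseteq\Lambda_\nu$. Encodings of this kind go back to Kleitman and Winston \cite{KW82}.

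Take a family $\cS$ of at most $D$ transitions $(H_e,\x_e,\y_e)$, and times $|t_e|\le T$. For $A\subseteq\Lambda$, let $H_{e,A}$ be the restriction of $H_e$ to the configurations supported in $A$. Its propagator is extended by zero. Put
\[
\Phi(A)=\prod_{e\in\cS}\eu^{-\ii t_eH_{e,A}}(\x_e,\y_e),\qquad\Phi_\nu=\sum_{\nu'\subseteq\nu}(-1)^{|\nu'|}\Phi(\Lambda_\nu\setminus\nu').
\]
Let $k=|\nu|$. A \emph{refinement} of $\cS$ is obtained by replacing its members with chains of pieces, separated by at most $k$ jumps in total. The system of each piece is restricted to a subset of $\Lambda_\nu$, and every site of $\nu$ must be occupied at an end of some piece. The refinement is the family of the pieces. It has at most $|\cS|+k$ members.

\begin{lemma}\label{lem:net}
We have $\Phi(\Lambda)=\sum_\nu\Phi_\nu$ and $|\Phi_\nu|\le T^k\sum_{\cS'}\prod_{e\in\cS'}a_T(e)$. The last sum is over at most $D^{4k}$ refinements, which depend neither on $V$ nor on the times.
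\end{lemma}

\begin{proof}
The Dyson expansion in the hopping terms writes $\Phi(A)$ as an absolutely convergent integral over tuples of paths that stay in $A$. The integrand does not depend on $A$. By inclusion--exclusion, $\Phi_\nu$ is the contribution of the tuples whose set of visited sites has net $\nu$. This proves the identity.

Go through the paths in order, regarding the sites of all $\x_e$ as visited from the start. Cut at each jump onto an unvisited site of $\nu$. There are at most $k$ cuts, each specified by a member, two configurations and a time. Between cuts, the only constraint is to stay in $\Lambda_\nu$ and to avoid the unvisited sites of $\nu$. So each piece sums to a matrix element of a restricted propagator. The times of the cuts contribute at most $T^k$.
\end{proof}

The proof is unchanged if some hopping and interaction terms are deleted from the systems.

\subsection{A bound with a volume term}

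\begin{lemma}\label{lem:vol}
In the setting of Theorem \ref{thm:space}, suppose that all interactions vanish at distances $>\rho$. Then
\[
\E^*\prod_{e\in\cS}a_T(e)^s\le\exp\Big(3R^3m+\rho^3|\cT|+\rho^{-4d-1}|\Lambda|-\Big(1-\frac2R\Big)s\gamma\,I(\cT;\cS)\Big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Decoupling.}
We use the ball-growing argument of \cite{Aw85}. Let $\varepsilon=\rho^{-4d-4}$. Pick a site $u$ in the part $\Lambda'$ of $\Lambda$ not yet assigned, and take the least $i\ge0$ with
\[
|\Lambda'\cap\cB(u,(i+1)\rho)|\le(1+\varepsilon)|\Lambda'\cap\cB(u,i\rho)| .
\]
Then $i\le2\varepsilon^{-1}\ln|\Lambda|\le\rho^{4d+5}$. Make the smaller set a \emph{block}, put the rest of the larger set into $\Sigma$, and repeat. In the end $|\Sigma|\le\varepsilon|\Lambda|$. The blocks have mutual distances $>\rho$ and at most $R^\alpha$ sites each.

For a system $H$, define $H^0$ by deleting the hopping along the edges that meet $\Sigma$, and the interaction of two particles whenever one of them is in $\Sigma$. Assign each deleted term to a site of $\Sigma$ that it involves. This gives $H-H^0=\sum_{u\in\Sigma}W_u$, with symmetric $W_u$ whose entries are bounded by $D$.

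Write $a_T^0$ for the amplitudes of $H^0$ and its restrictions. Under $H^0$, the particles in $\Sigma$ do not move and the blocks evolve separately. So $a_T^0(e)$ vanishes, or is bounded by a product of at most $N$ amplitudes of transitions in blocks, which together dominate $e$. If these amplitudes are not identically zero, the transitions in a block are carried by a spanning forest of that block. Hence $\SP(R,\gamma)$ applies in each block. By independence, (F2) and $a_T\le DQ_0$, every family $\cS'$ satisfies
\begin{equation}\label{eq:blocks}
\E^*\prod_{e\in\cS'}a_T^0(e)^s\le\exp\big(2R^3|\cS'|-s\gamma\,c(\cS')\big).
\end{equation}

\smallskip\noindent\textbf{Step 2. Links.}
Let $W_u(t)=\eu^{\ii tH^0}W_u\eu^{-\ii tH^0}$ and
\[
w=1\wedge D^2T\max_{u\in\Sigma}\max_{|t|\le T}|W_u(t)| .
\]
Apply Lemma \ref{lem:CT}(ii) to $\eu^{\ii tH^0}\eu^{-\ii tH}$. For each $e\in\cS$ we find $\z_e$ with
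\[
a_T(e)\le\eu D\,a_T^0(\x_e,\z_e)\,w^*(\z_e,\y_e).
\]
Fix optimal chains from $\z_e$ to $\y_e$. Each link $(\z,\z')$ of these chains has a \emph{label} $u\in\Sigma$ and a time $t$ attaining the maxima. Its \emph{active sites} are the $z_i$ and $z_i'$ with $z_i\ne z_i'$. We shall select some disjoint groups of links and bound the weights of all other links by $1$.

\smallskip\noindent\textbf{Step 3. Expansion of a group.}
Consider a group of $j$ links. Let $O$ consist of their labels and the sites of their first configurations, so that $|O|\le2Nj$. The product of their weights is at most $(D^2T)^j|\Psi(\Lambda)|$, where
\[
\Psi(A)=\prod_{\text{links}}\big(\eu^{\ii tH_A^0}W_u\eu^{-\ii tH_A^0}\big)(\z,\z').
\]
Expand in the entries of the $W_u$, each of which is diagonal or corresponds to a jump. Then apply Lemma \ref{lem:net} with the set $O$ and radius $\rho$. This gives $\Psi(\Lambda)=\sum_\nu\Psi_\nu$.

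Call $\nu$ \emph{good} if, for each link of the group, the label and all active sites lie in one connected component of $\cB(O\cup\nu,2\rho)$. Only good nets contribute. Indeed, let $A\subseteq\Lambda_\nu\subseteq\cB(O\cup\nu,\rho)$, and let $A'$ be the component containing the label $u$ of a link. The sites of $A\setminus A'$ are at distance $>\rho$ from $u$ and from $A\cap A'$. So the particles in $A\setminus A'$ evolve separately from the others, and $W_u$ does not act on them. Their forward and backward evolutions cancel. Thus $\Psi(A)=0$ if the link has an active site outside $A'$. Hence $\Psi_\nu=0$ unless $\nu$ is good.

For a good net with $k$ sites we obtain at most $D^{2j+4k}$ refinements, each with at most $2j+k$ members. Together with at most $j+k$ jumps, a refinement dominates the group and ties $\nu$ to $O$.

Now let $j$ and $k$ denote the totals over all selected groups. Let $\cS'$ be the union of the pairs $(\x_e,\z_e)$ and one refinement for each group. Then $\prod_\cS a_T$ is bounded by a sum of terms
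\[
(\eu D)^m(D^3T)^jT^k\prod_{e\in\cS'}a_T^0(e).
\]
The selection is random, so we sum over all terms that can arise for some potential. For given $j,k$ there are at most $D^{m+8j+6k}$ of them. Suppose that each satisfies
\begin{gather}
\E^*\prod_{e\in\cS'}a_T^0(e)^s\le\exp(2R^3|\cS'|-\beta),\notag\\
\beta\ge\Big(1-\frac2R\Big)s\gamma\,I(\cT;\cS)-\rho^3(|\Sigma|+|\cT|)+3\tau(j+k).\label{eq:beta}
\end{gather}
The prefactors, the number of terms and $\eu^{2R^3|\cS'|}$ together contribute at most
\[
\exp\big((2R^3+3R^2)m+2\tau(j+k)\big).
\]
Since $t\mapsto t^s$ is subadditive, summing over $j,k$ then proves the lemma. It remains to select the groups so that \eqref{eq:beta} holds.

\smallskip\noindent\textbf{Step 4. Regime (a).}
Let $P$ be the net of the set of all active sites, relative to $\Sigma$ and the radius $\rho^2$. For an active site $p$, let $\hat p$ be a nearest point of $P\cup\Sigma$. Form a graph on $P\cup\Sigma$ with an edge $\{u,\hat p\}$ whenever $p$ is active in a link with label $u$. Select one link for each edge of a spanning forest of this graph. For each $p\in P$, also select a link in which $p$ is active. This gives a single group, with $j\le2(|P|+|\Sigma|)$.

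Take a smallest edge set carrying $\cS'$ and add the edges of the $j+k$ jumps. The result joins every site of $\nu$ to $O$. Since $\nu$ is good, adding all edges inside $\cB(O\cup\nu,2\rho)$ would join the active sites of each selected link to its label. Regard these requirements as at most $2Nj$ one-particle pairs. By Lemma \ref{lem:thin}(a), they can be met by adding at most $36N^2\rho j$ edges. We obtain a set $F$ with
\[
|F|\le\ell(\cS')+k+2R^2\rho j .
\]
It joins $\nu$ to $O$ and $P$ to $\Sigma$. So (F4) gives
\begin{equation}\label{eq:F12}
|F|\ge k\rho/2,\qquad|F|\ge|P|\rho^2/2\ge(j/4-|\Sigma|/2)\rho^2 .
\end{equation}

Let $\bar F$ be the union of $F$ and shortest paths from every active site $p$ to $\hat p$. By the choice of the spanning forest, $\bar F$ joins the active sites of \emph{every} link to its label. So it carries all links, and hence $\cS$. Choose $F'$ with $|F'|\le\ell(\cT|\cS)$ such that $\bar F\cup F'$ carries $\cT$. Apply Lemma \ref{lem:thin}(a) to $F\cup F'\subseteq\bar F\cup F'$, with the set $\Sigma$ and the radius $\rho^2$. This gives
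\begin{equation}\label{eq:F3}
|F|\ge I(\cT;\cS)-3\rho^2(|\Sigma|+2N|\cT|).
\end{equation}
Add the three bounds \eqref{eq:F12}, \eqref{eq:F3} with the weights $1/R$, $1/R$, $1-2/R$. We find
\[
\ell(\cS')\ge(1-2/R)I(\cT;\cS)-4\rho^2|\Sigma|-R\rho^2|\cT|+3\tau(j+k).
\]
By \eqref{eq:blocks}, we can take $\beta=\gamma\ell(\cS')$, and \eqref{eq:beta} follows.

\smallskip\noindent\textbf{Step 5. Regime (b).}
Let $t^-$ and $t^+$ be the extreme values of $h$ on the label and the active sites of a link. The link crosses only levels in its \emph{range} $[t^-,t^+)$. We form $N$ groups in turn. For each $u\in\Sigma$, a group takes one link with the largest $t^+$ and one with the smallest $t^-$, among the links with label $u$ not yet taken. Then $j\le2N|\Sigma|$, and the range of any unselected link is covered by the ranges in each of the $N$ groups.

Because the net of a group is good, every level in its ranges is within $2\rho$ of $h(O\cup\nu)$. By Lemma \ref{lem:thin}(b), all but $6\rho|O|$ of these levels are crossed by its refinement or its jumps. Therefore, with at most $12N\rho j$ exceptions, every level either is crossed by no unselected link, or is crossed at least $N$ times by $\cS'$ and the jumps. It follows that
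\[
\lambda(\cS')\ge\lambda(\cS)-k-R^2\rho j .
\]
Applying (F4) to the largest of the $N$ nets, we also have
\[
\ell(\cS')\ge k\rho/(2N)-j-k .
\]
Now use \eqref{eq:blocks} in regime (b) and, through Jensen's inequality, in regime (a). A weighted geometric mean of the two bounds allows us to take
\[
\beta=(1-1/R)s\gamma\lambda(\cS')+\ell(\cS')/R .
\]
This satisfies \eqref{eq:beta}, since $j\le2N|\Sigma|$ and $\rho\ge R^4\tau$.
\end{proof}

\subsection{Conclusion}

We first remove the volume term, still for interactions of range $\rho$. Apply Lemma \ref{lem:net} to $\cS$, with $O=\bigcup_e\Pi\x_e$ and radius $\rho^4$. A refinement $\cS'$ for a net with $k$ sites is supported in $\Lambda_\nu$, and
\[
\rho^{-4d-1}|\Lambda_\nu|\le C_\cZ(Nm+k)/\rho\le m+k .
\]
We use Lemma \ref{lem:vol} twice for $\cS'$. In the given regime, $I(\cT;\cS')\ge I(\cT;\cS)-k$ by (F2).

For the second use, take for each $u\in\nu$ a pair $(\x_e,\z)$, where $\z$ occupies $u$ and is an end of a piece of $e$. These $k$ pairs form a family $\cT_\nu$ with $\ell(\cT_\nu|\cS')\le k$. By (F4), $\ell(\cT_\nu)\ge k\rho^4/2$. Regime (a) and Jensen's inequality give
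\[
\E^*\prod_{e\in\cS'}a_T(e)^s\le\exp\big((3R^3+1)(m+k)-k\rho^4/4\big).
\]
Take the geometric mean of the two bounds, with weights $1-1/R$ and $1/R$. The factor $\exp(-k\rho^4/(4R))$ absorbs $T^k$, the number $D^{5k}$ of nets and refinements, and all other factors that depend on $k$. Summing over $k$, we obtain, for families of any size,
\begin{equation}\label{eq:range}
\E^*\prod_{e\in\cS}a_T(e)^s\le\exp\Big(4R^3|\cS|+\rho^3|\cT|-\Big(1-\frac3R\Big)s\gamma\,I(\cT;\cS)\Big).
\end{equation}

Finally, consider general systems. Truncating $U$ at distance $\rho$ changes a system by a diagonal matrix of norm at most $N^2C_U\eu^{-\rho^\zeta}\le\delta_T$. Let $a_T'$ be the amplitudes of the truncated system. The Dyson expansion in the total diagonal perturbation gives
\[
\bar a_T(\x,\y)\le\sum_{n\ge0}(2\delta_TT)^n\sum_{\z_1,\dots,\z_n}a_T'(\x,\z_1)\cdots a_T'(\z_n,\y).
\]
Subdividing the members of $\cS$ does not decrease $I(\cT;\cS)$. So, after taking powers $s$ and applying \eqref{eq:range}, each inserted configuration contributes a factor at most
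\[
(2\eu^{-R^4})^sD\,\eu^{4R^3}\le\tfrac12 .
\]
Here we used $sR\ge50$. The series thus contributes a factor at most $2$ for each member of $\cS$. Since $\rho^3=\tau^\kappa$, Theorem \ref{thm:space} follows. \qed

\end{document}
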